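\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
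\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\numberwithin{example}{section}

\title[A duality theorem for Eulerian series]{A duality theorem for Eulerian series,\\ partial theta functions, and Appell--Lerch sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under $q\to q^{-1}$, identities for Appell--Lerch sums tend to become identities for partial theta functions. The substitution is not well defined, however, since equal series can have unequal transforms. We prove that it can be corrected to a ring automorphism. The ring contains every convergent basic hypergeometric series with torsion parameters, as well as two families of multiple series of arbitrary rank. The automorphism inverts $q$, fixes modular forms, and exchanges Appell--Lerch sums with partial theta functions up to modular forms, which we allow to be branched. Thus every polynomial identity in the ring has a dual. We determine which series have a unique dual. We also give a linear independence criterion under which the uncorrected substitution takes a true identity to a true identity with no mixed term.
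\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

Put $e(w):=e^{2\pi iw}$ and $q^a:=e(a\tau)$. The upper and lower half-planes are $\HH^{\pm}$, and $\tau\in\HH^+$ unless we say otherwise. Let $\N:=\{0,1,\dots\}$ and
\begin{gather*}
(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix),\qquad (x_1,\dots,x_p)_n:=(x_1)_n\cdots(x_p)_n,\\
j(x;q):=(x,q/x,q)_\infty,\qquad \eta:=q^{1/24}(q)_\infty .
\end{gather*}
The Appell--Lerch sum and the partial theta function are
\begin{equation*}
m(x,q,z):=\frac1{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz},\qquad
\theta_+(x,q):=\sum_{r\ge0}(-x)^rq^{\binom{r+1}2}.
\end{equation*}
A \emph{torsion point} is a monomial $\zeta q^a$, with $\zeta$ a root of unity and $a\in\Q$, or a vector of such monomials. Let $\cR:=\bigcup_N\C(q^{1/N})$. The symbol $^\vee$ denotes the substitution $q\to q^{-1}$ in $\cR$. In a series it is applied term by term.

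Let $k$ be the field of meromorphic modular functions for subgroups of finite index in $\mathrm{SL}_2(\Z)$. Equivalently, $k$ consists of the meromorphic functions on $\HH^+$ which are algebraic over $\C(\mathfrak j)$, where $\mathfrak j$ is Klein's invariant. Let $\bar k$ be the algebraic closure of $k$ in the field of Puiseux series in $q$. For $w\in\frac12\Z$, a \emph{modular form} of weight $w$ is an element of $k\eta^{2w}$, and a \emph{branched modular form} of weight $w$ is an element of $\bar k\eta^{2w}$.

\section{Introduction}

When Ramanujan announced his mock theta functions, he set them apart from the false theta functions of Rogers. Yet many Eulerian series converge on both sides of the unit circle, and give a mock theta function on one side and a false theta function on the other. A well-known instance, due to Zwegers, appears in Lawrence and Zagier's work on the Poincar\'e sphere \cite{LZ}. Hickerson and Mortenson \cite{HM} introduced the heuristic
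\begin{equation}\label{eq:heuristic}
m(x,q,z)\sim\theta_+(x,q^{-1}),
\end{equation}
in which the right-hand side diverges and theta functions are ignored. Mortenson \cite{M} used it to pair many identities for Appell--Lerch sums with identities for partial theta functions, and proposed that the pairing be viewed as a duality theory.

The obstacle to such a theory is that $q\to q^{-1}$ acts on series and not on their sums.

\begin{example}\label{ex:bad}
We have
\[
\sum_{n\ge0}\frac{q^n}{(q)_n}=\sum_{n\ge0}\frac{q^{n^2}}{(q)_n^2}=\frac1{(q)_\infty},
\]
whereas the two transformed series are
\[
\sum_{n\ge0}\frac{(-1)^nq^{\binom n2}}{(q)_n}=0\qquad\text{and}\qquad
\sum_{n\ge0}\frac{q^n}{(q)_n^2}=\frac{\theta_+(1,q)}{(q)_\infty^2}.
\]
The last expression is a \emph{mixed term} in the sense of \cite{M}. Bringmann, Folsom, and Rhoades \cite{BFR} give families of such discrepancies.
\end{example}

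Other ways of crossing the unit circle use Rademacher sums \cite{Rh,CCFGH} or Mordell integrals \cite{CDS,J}. In particular, Costin, Dunne, and Saraeb \cite{CDS} obtain a canonical crossing for mock theta vectors of orders $3$, $5$, $7$, and $11$. Garoufalidis and Zagier \cite{GZ} and Garoufalidis and Wheeler \cite{GW} join the two sides of certain $q$-difference equations by a cocycle which continues across the real $\tau$-axis. These works treat one function or one equation at a time. Identities, on the other hand, relate series from different equations, and they are often nonlinear. Is there one operation which respects all of them?

We show that there is. Consider the three families
\begin{align}
H(\bb a,\bb b,x)&:=\sum_{n\ge0}\frac{(a_1,\dots,a_p)_n}{(b_1,\dots,b_d)_n}\,q^{A\binom n2}x^n,\label{eq:E1}\\
N_A(\bb x)&:=\sum_{\bb n\in\N^r}\frac{q^{\frac12\bb nA\bb n}\,\bb x^{\bb n}}{(q)_{n_1}\cdots(q)_{n_r}},\label{eq:E2}\\
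\Theta_B(\bb x,\bb y)&:=\sum_{\bb n\in\Z^r}q^{\frac12\bb nB\bb n}\,\bb y^{\bb n}\prod_i(x_iq^{\bb\ell_i\cdot\bb n})_\infty .\label{eq:E3}
\end{align}
In \eqref{eq:E1}, $A\in\N$ is arbitrary. In \eqref{eq:E2}, $A$ is a rational symmetric matrix with
\begin{equation}\label{eq:twosided}
0\le\bb nA\bb n\le\bb n\cdot\bb n\qquad(\bb n\in\R_{\ge0}^r),
\end{equation}
so that for small $\bb x$ the series converges on both sides of the unit circle. In \eqref{eq:E3}, $B$ is rational and positive definite, $\bb\ell_i\in\Z^r$, and $\bb nB\bb n\ge\sum_i\min(\bb\ell_i\cdot\bb n,0)^2$ on $\R^r$.

An \emph{Eulerian series} is the value of one of these functions, or of one of its partial derivatives, at a torsion point. We require that near this point no denominator vanish and the series converge absolutely, with the products in \eqref{eq:E3} multiplied out. Let $\cE$ be the ring generated by the Eulerian series, the modular forms, and $\cR$, and put $\bar\cE:=\bar k\cE$.

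Splitting $n$ into residue classes reduces any base $q^M$, with $M\in\Q_{>0}$, to base $q$. So $\cE$ contains every convergent single $q$-hypergeometric sum with torsion parameters. This includes Ramanujan's mock theta functions, the Appell--Lerch sums, the partial theta functions, and the infinite products.

Let $M\in\Q_{>0}$, let $x=\zeta q^{aM}$ and $z$ be torsion points with $z,xz\notin q^{M\Z}$, and put $\delta:=M(a-\frac12)^2/2$. The functions
\begin{equation}\label{eq:pair}
q^{-\delta}m(x,q^M,z)\qquad\text{and}\qquad q^{\delta}\theta_+(x^\vee,q^M),
\end{equation}
taken in either order, form a \emph{dual pair} $(g,g^*)$. These are the functions which \eqref{eq:heuristic} matches.

The substitution $q\to q^{-1}$ makes sense for \eqref{eq:E2}, and for \eqref{eq:E1} when $A+p\le d$. In Section \ref{sec:companions} we attach to each such series a finite \emph{row of companions}. For \eqref{eq:E2} the companions are the subseries over certain congruence classes. For \eqref{eq:E1} they are the classical solutions at $x=0$ of its $q$-difference equation. Companions may collide or have poles at a torsion point, so we expand them in a parameter $\ve$ along a line through the point.

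\begin{theorem}\label{thm:main}
There is a ring automorphism $D$ of $\bar\cE$ with the following properties.
\begin{itemize}
\item[(a)] $D(q^a)=q^{-a}$ for $a\in\Q$, and $D$ fixes every branched modular form.
\item[(b)] For every dual pair, $Dg-g^*$ is a branched modular form of weight $1/2$.
\item[(c)] Let $f(\ve)$ be the Laurent expansion \eqref{eq:fxi} of a row of companions at a torsion point, and let $f^\vee(\ve)$ be its transform under $q\to q^{-1}$. Then
\[
Df(\ve)=f^\vee(\ve)\,C(\ve),\qquad C(\ve)=\sum_{i\ge i_0}C_i\ve^i,
\]
where the matrix $C(\ve)$ is invertible and the entries of $C_i$ are branched modular forms of weight $i$. The same matrix serves for all torsion points which differ by integral powers of $q$.
\end{itemize}
\end{theorem}

Thus every polynomial identity among Eulerian series has a dual identity, even if the series in it diverge for $|q|>1$. The price of consistency is the matrix $C$. For the row $1/(x)_\infty$, of length one, (c) says that
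\[
D\Big(\frac1{(q^a)_\infty}\Big)=c_a\,(q^{1-a})_\infty,\qquad c_a\in\bar k^{\times},\quad a\in\Q\cap(0,1).
\]
So products have duals too. Here is a consequence which mentions neither $D$ nor branching.

\begin{corollary}\label{cor:nahm}
Suppose that both inequalities in \eqref{eq:twosided} are strict for $\bb n\ne0$, and let $\bb x$ be a torsion point. Let $\mathcal F$ be the set of companions of the series $N_A(q^{m_1}x_1,\dots,q^{m_r}x_r)$, $\bb m\in\Z^r$. Then all members of $\mathcal F$ are polynomials of degree at most $n$ in Appell--Lerch sums if and only if all their termwise transforms are polynomials of degree at most $n$ in partial theta functions. The coefficients lie in the ring generated by $\cR$ and the modular forms.
\end{corollary}

The automorphism $D$ is not unique. Its ambiguity detects modularity exactly.

\begin{theorem}\label{thm:unique}
An element of $\cE$ has the same image under all automorphisms satisfying \textup{(a)--(c)} if and only if it lies in the field generated by $\cR$ and the modular forms.
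\end{theorem}

Our last theorem gives a condition under which no companions are needed, so that the procedure of \cite{M} is valid as it stands.

\begin{theorem}\label{thm:single}
Let $A+p\le d$, let $\bb a,\bb b,x$ be torsion points, and put $H_i:=H(\bb a,\bb b,q^ix)$. Suppose that $H_0,\dots,H_d$ and their transforms $H_0^\vee,\dots,H_d^\vee$ are Eulerian series, and that $H_0,\dots,H_d$ are linearly independent over $\cR$. Suppose that
\[
\sum_{i=0}^d\rho_iH_i=\rho+\sum_j\lambda_jg_j+\phi,
\]
where $\rho_i,\rho\in\cR$, $\lambda_j\in\C$, the $(g_j,g_j^*)$ are dual pairs, and $\phi$ is a modular form of weight $1/2$. Then there is a modular form $\phi^*$ of weight $1/2$ such that
\[
\sum_{i=0}^d\rho_i^\vee H_i^\vee=\rho^\vee+\sum_j\lambda_jg_j^*+\phi^*.
\]
\end{theorem}

There is no mixed term here, and the multiplicities $\lambda_j$ are unchanged. The hypothesis is easy to check on the partial theta side, because partial theta functions are lacunary.

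\begin{example}\label{ex:seventh}
Let $H_i:=\sum_{n\ge0}(-1)^nq^{\binom{n+1}2+in}/(q^{n+1})_n$. Since $(q^{n+1})_n=(q^{1/2},-q^{1/2},-q)_n$, we have $A=1$, $p=0$, and $d=3$. The Bailey pair evaluations of \cite[Section 3]{M} give
\[
H_0=\theta_+(q^{-10},q^{21})+q^{10}\theta_+(q^{10},q^{21})-q\theta_+(q^{-4},q^{21})-q^5\theta_+(q^4,q^{21}),
\]
and similar formulas for $H_{-1}+H_0-2$ and $H_0+H_1-2$. Up to constant shifts, the exponents in these three series are $n^2/168$, where $n>0$ and $n$ is congruent modulo $42$ to $\pm1,\pm13$, to $\pm5,\pm19$, and to $\pm11,\pm17$, respectively. The gaps tend to infinity, so the three series and $1$ are linearly independent over $\cR$. By the recurrence \eqref{eq:rec} they lie in the span of $H_0,\dots,H_3$. Hence Theorem \ref{thm:single} applies to $q^{1/168}H_0$. It shows that
\[
q^{-1/168}\Big(\sum_{n\ge0}\frac{q^{n^2}}{(q^{n+1})_n}-2m(q^{10},q^{21},-1)+2q^{-1}m(q^4,q^{21},-1)\Big)
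\]
is a modular form of weight $1/2$. Apart from the value of this form, we have recovered one of Hickerson's seventh order identities \cite{Hi} from its elementary dual.
\end{example}

Section \ref{sec:prelim} collects the analytic tools. In Section \ref{sec:companions} we define the companions and show that they generate $\cE$. In Section \ref{sec:modular} we prove that they obey the same modular transformation laws on both half-planes. We construct $D$ in Section \ref{sec:duality} and prove Theorem \ref{thm:single} in Section \ref{sec:single}.

Several ingredients come from earlier work. The factorization of integrals of quantum dilogarithms is from \cite{BDP,GK}, and its use to continue modular cocycles is from \cite{GZ,GW,Wh}. The closest paper is \cite{GW}. It treats the series ${}_r\phi_{r-1}$, the Appell--Lerch equation, and the equations of the figure-eight knot, and it suggests expanding about singular parameters. We need transformation laws for all of \eqref{eq:E1}--\eqref{eq:E3} at every torsion point, together with a growth estimate. To pass from these laws to an automorphism, we adapt the usual proof that Picard--Vessiot rings are unique \cite{PS}.

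\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:single}, $\tau$ may be any non-real number. A function meromorphic for non-real $\tau$ \emph{continues across} an open interval $J\subset\R$ if it extends meromorphically to $\tau\in(\C\setminus\R)\cup J$, for all values of its other variables. For Laurent series in $\ve$ this is meant coefficientwise.

\subsection{The quantum dilogarithm}
Define
\[
P(w)=P(w,\tau):=\begin{cases}(qe(w);q)_\infty,&\tau\in\HH^+,\\ 1/(e(w);q^{-1})_\infty,&\tau\in\HH^-,\end{cases}
\qquad \vartheta(w):=P(w)P(-w-\tau).
\]
On both half-planes these functions have period $1$ in $w$, and
\begin{equation}\label{eq:shift}
P(w+n\tau)=\frac{P(w)}{(qe(w))_n},\qquad \vartheta(w+n\tau)=(-1)^nq^{-\binom{n+1}2}e(-nw)\vartheta(w).
\end{equation}
Put $\Phi(w):=P(w,\tau)P(w/\tau,1/\tau)$. Up to an affine change of variable this is Faddeev's quantum dilogarithm. We use the following standard facts.

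\begin{proposition}[\cite{F}, {\cite[Appendix A]{AK}}]\label{prop:faddeev}
The function $\Phi$ continues across $(0,\infty)$. Its poles are the points of $\N\tau+\N$, the pole at $0$ being simple, and its zeros are the points of $-1-\tau-\N\tau-\N$. We have
\begin{equation}\label{eq:reflect}
\Phi(w)\Phi(-w-1-\tau)=\vartheta(w,\tau)\vartheta\Big(\frac w\tau,\frac1\tau\Big)=c(\tau)\,e\Big(-\frac{w(w+1+\tau)}{2\tau}\Big),
\end{equation}
where $c(\tau)$ is holomorphic and nonzero. Finally, $\Phi(w)\to1$ as $w\to\infty$ in closed subsectors of $\{\Im w>0,\ \Im(w/\tau)>0\}$, locally uniformly in $\tau$.
\end{proposition}

Our integrals converge only for some values of their parameters. The next lemma shows that this does not matter.

\begin{lemma}\label{lem:levi}
Let $f(\bb c,\tau)$ be meromorphic on $\C^l\times(\C\setminus\R)$, and let $\tau_0\in\R$. If $f$ extends meromorphically to a neighbourhood of one point $(\bb c_0,\tau_0)$, then $f$ continues across an interval containing $\tau_0$.
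\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:levi}]
Let $U$ be a small closed disc of radius $\delta$ about $\tau_0$. Substitute $\bb c=\bb c_0+((\tau-\tau_0)^2-\delta^2)\bb s$. At the two real points of $\partial U$ we have $\bb c=\bb c_0$. So as a function of $(\bb s,\tau)$, $f$ is meromorphic near $(\{0\}\times U)\cup(\C^l\times\partial U)$. By Levi's theorem \cite{Si}, a meromorphic function on a Hartogs figure extends to the enveloping polydisc. Hence $f$ extends to $\C^l\times U$. In the interior of $U$ the substitution is invertible.
\end{proof}

\begin{lemma}\label{lem:integral}
For $1\le i\le r$ let $\varphi_i(u):=\prod_j\Phi(u-\beta_{ij})^{n_{ij}}$, where $n_{ij}=\pm1$. Let $\Delta$ be the diagonal matrix with entries $\sum_jn_{ij}$, and let $A$ be real symmetric with $0\le\bb nA\bb n\le\bb n\Delta\bb n$ on $\R^r_{\ge0}$. Let $\Sigma(\bb\beta,\bb w,\tau)$ be meromorphic for all $\bb\beta,\bb w$ and non-real $\tau$. Suppose that, for generic $\bb\beta$ and small $e(w_i)$ and $e(w_i/\tau)$, it equals the sum of the iterated residues of
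\begin{equation}\label{eq:integrand}
e\Big(\frac{\frac12\bb uA\bb u+\bb w\cdot\bb u}{\tau}\Big)\prod_i\varphi_i(u_i)
\end{equation}
at the points $u_i\in\beta_{ij}+\N\tau+\N$ with $n_{ij}=1$. Then $\Sigma$ continues across $(0,\infty)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:integral}]
Let $\tau$ lie in a small disc about $\tau_0>0$. Let $\bb\beta$ be small, and let $\bb w$ be within distance $1$ of $i\lambda\bb1$, where $\bb1=(1,\dots,1)$ and $\lambda>0$ is large. Put $u_0:=-(1+\tau)/2$. For $|\rho|=1$ and $\max(0,\arg\tau)\le\arg\rho\le\pi/4$, let $V_\rho$ be the contour formed by the rays $u_0+\rho\R_{\ge0}$ and $u_0+(\tau/\rho)\R_{\ge0}$.

On the first ray $\log|\Phi(u-\beta_{ij})|$ is bounded. On the second, \eqref{eq:reflect} gives $\Phi(u-\beta_{ij})=e(-u^2/2\tau)e^{O(1+|u|)}$. For $\rho=e(1/8)$ these estimates are uniform in $\tau$, by Proposition \ref{prop:faddeev}. For fixed non-real $\tau$ they are uniform in $\rho$, by the product defining $\Phi$.

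Write a point of $V_\rho^r$ as $\bb u=u_0\bb1+\rho\bb s+(\tau/\rho)\bb t$, where $\bb s,\bb t\ge0$ have disjoint supports. The cross term $\bb sA\bb t$ in the exponent is real. So the logarithm of the modulus of \eqref{eq:integrand} is
\[
-\pi\Im(\rho^2/\tau)\,\bb sA\bb s+\pi\Im(\tau/\rho^2)\,\bb t(\Delta-A)\bb t-2\pi\lambda\sum_i\Re(u_i/\tau)+O(1+|\bb u|).
\]
The first two terms are at most $0$, so the integrand decays exponentially for large $\lambda$. Its integral over $V_{e(1/8)}^r$ is therefore holomorphic in $(\bb\beta,\bb w,\tau)$, including at real $\tau$.

Now fix a non-real $\tau$, and take $\bb\beta$ smaller and $\lambda$ larger if necessary. By Stokes' theorem the integral over $V_\rho^r$ does not depend on $\rho$. We may thus give the two rays the directions $1$ and $\tau$. Let $Q_N$ be the parallelogram of points $u=s\tau+t$ with $-\frac12\le s,t\le N+\frac12$, and put $\hat q:=e(1/\tau)$. On $\partial Q_N$ the product gives
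\[
\log|\Phi(u-\beta_{ij})|=-\tfrac12s^2\log^+|q|-\tfrac12t^2\log^+|\hat q|+O(1+|u|).
\]
The Gaussian contributes $\frac12\bb sA\bb s\log|q|+\frac12\bb tA\bb t\log|\hat q|$. Exactly one of $|q|$ and $|\hat q|$ exceeds $1$, so by hypothesis the quadratic terms sum to at most $O(1+|\bb u|)$. Hence the integrand is $O(e^{-|\bb u|})$ on $(\partial Q_N)^r$, uniformly in $N$.

Letting $N\to\infty$ shows that the integral equals $\pm(2\pi i)^r\Sigma$. By analytic continuation the extra restrictions on $\bb\beta$ and $\lambda$ can be dropped. So $\Sigma$ extends to a neighbourhood of a point over $\tau_0$, and Lemma \ref{lem:levi} applies.
\end{proof}

\subsection{Functions on the cut plane}
Put
\[
T:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
L:=TST=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad \sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A matrix $\gamma$ with lower row $(c,d)$ acts on the right by
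\[
(f|\gamma)(\ve,\tau):=f\big(\ve/(c\tau+d),\gamma\tau\big).
\]
Let $\Gamma^+$ be the monoid of non-negative matrices in $\mathrm{SL}_2(\Z)$. It is freely generated by $T$ and $L$.

A statement holds for \emph{almost all} $\gamma$ if it holds on the kernel of some homomorphism from $\Gamma^+$ to a finite group. Finitely many such statements then hold simultaneously for almost all $\gamma$. If $\phi$ is a modular form of weight $w$, then $\phi(\tau)$ on $\HH^+$ and $\phi(-\tau)$ on $\HH^-$ both transform with the factor $(c\tau+d)^w$ for almost all $\gamma$. We use principal powers.

\begin{lemma}\label{lem:index}
The kernel of a homomorphism from $\Gamma^+$ to a finite group generates a subgroup $\Gamma$ of finite index in $\mathrm{SL}_2(\Z)$, and $\Gamma\Gamma^+=\mathrm{SL}_2(\Z)$.
\end{lemma}

\begin{proof}
The image of $\Gamma^+$ is a group. If $\gamma_1,\gamma_2\in\Gamma^+$ have the same image, choose $\gamma\in\Gamma^+$ with the inverse image. Then $\Gamma\gamma_1=\Gamma\gamma^{-1}=\Gamma\gamma_2$. So $\Gamma\backslash\Gamma\Gamma^+$ is finite. Both $T$ and $L$ act injectively on this set, hence bijectively, and they generate $\mathrm{SL}_2(\Z)$.
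\end{proof}

\begin{definition}
Let $\cB$ be the ring of functions $f$ which are holomorphic on some half-plane $\Re\tau\ge x_0\ge2$ and satisfy there
\[
\log|f(\tau)|\le C(\Re\tau\cdot\log|\tau|+|\tau|)
\]
for some $C$. Let $\cK$ be the field of functions which continue across $(-\delta,\infty)$ for some $\delta>0$ and which, on some right half-plane, are quotients of elements of $\cB$.
\end{definition}

The ring $\cB$ contains every function meromorphic at $\tau=\infty$. If $\kappa\in\cK$, then $\kappa|L$ is such a function. Hence $\cK$ is stable under $\Gamma^+$. It contains $\cR$ and $\sqrt{c\tau+d}$ for $\gamma\in\Gamma^+$. We call a function \emph{periodic} if it has a positive integral period.

\begin{lemma}\label{lem:disjoint}
On either half-plane, periodic meromorphic functions which are linearly independent over $\cR$ are linearly independent over $\cK$. In particular, if $E\supset\cR$ is a field of periodic functions, then every periodic element of the compositum $\cK E$ lies in $E$.
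\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:disjoint}]
We first show that a nonconstant $\kappa\in\cK$ of period $N$ lies in $\cR$. By periodicity it is a meromorphic function of $q^{1/N}\in\C^\times$. Write $\kappa=f/g$ with $f,g\in\cB$, and let $a\in\C$. Then $\log|f-ag|$ is at most $O(|\tau|)$ on the line $\Re\tau=x_0$, and at most $O(X\log X)$ on the semicircle of radius $2X$ about $x_0$. Carleman's formula \cite[Section 3.7]{Ti} therefore gives
\[
\sum_i\Re\frac1{\tau_i-x_0}=O(\log X),
\]
where $\tau_i$ runs over the zeros of $f-ag$ in the half-plane with $1<|\tau_i-x_0|<X$. Each solution of $\kappa=a$ modulo $N$ contributes $N^{-1}\log X+O(1)$. So $\kappa$ takes each value finitely often on $\C^\times$. By Picard's theorem it is rational.

Now take a shortest relation over $\cK$ among periodic functions, with one coefficient equal to $1$. Translate by a common period and subtract. This shows that the coefficients are periodic, so they lie in $\cR$. The last assertion is a general property of linearly disjoint fields.
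\end{proof}

\subsection{The Mordell integral}
From \cite{HM} we need
\begin{gather}
m(x,q,z)=m(x,q,qz)=x^{-1}m(x^{-1},q,z^{-1}),\qquad m(qx,q,z)=1-xm(x,q,z),\label{eq:mfe}\\
m(x,q,z_1)-m(x,q,z_0)=\frac{z_0(q)_\infty^3j(z_1/z_0;q)j(xz_0z_1;q)}{j(z_0;q)j(z_1;q)j(xz_0;q)j(xz_1;q)}.\label{eq:changez}
\end{gather}
The last equation in \eqref{eq:mfe} also holds for $\theta_+(x,q^{-1})$ when $|q|>1$.

Given a dual pair $(g,g^*)$, let $\hat g$ be the function equal to $g(\tau)$ on $\HH^+$ and to $g^*(-\tau)$ on $\HH^-$. The next lemma is essentially known \cite{Zw,GW}. We prove it in the form that we need.

\begin{lemma}\label{lem:mordell}
For almost all $\gamma$ we have $\hat g|\gamma-\sqrt{c\tau+d}\,\hat g\in\cK$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mordell}]
Let
\[
h(w)=h(w,\tau):=\int_\R\frac{e^{\pi i\tau t^2-2\pi wt}}{\cosh\pi t}\,dt.
\]
Rotating the contour continues $h$ to $\tau\notin(-\infty,0]$. For $\Re\tau\ge\frac12$, rotation through the angle $\pi/4-(\arg\tau)/3$ gives $|h|\le Ce^{C|w|^2/|\tau|}$. By \cite[Proposition 1.2]{Zw},
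\begin{align*}
h(w)+h(w+1)&=\frac{2}{\sqrt{-i\tau}}\,e\big((w+\tfrac12)^2/2\tau\big),\\
h(w)+e(w)q^{-1/2}h(w-\tau)&=2q^{-1/8}e(w/2),
\end{align*}
where the square root is continued across $\tau>0$.

Let $\nu(w,v,\tau)$ be $q^{-1/8}e(w/2)m(e(w),q,e(v))$ on $\HH^+$ and $q^{-1/8}e(w/2)\theta_+(e(w),q^{-1})$ on $\HH^-$. We claim that
\begin{equation}\label{eq:mordell}
\nu(w,v,\tau)+\frac{e(w^2/2\tau)}{\sqrt{-i\tau}}\,\nu\Big(\frac w\tau,\frac v\tau,-\frac1\tau\Big)=\frac12h(w,\tau).
\end{equation}
On $\HH^+$ this is \cite[Proposition 1.5]{Zw}. On $\HH^-$, apply each functional equation of $h$ exactly $N$ times. This produces the first $N$ terms of the two series on the left, with remainder
\[
\tfrac12e(Nw)q^{-N^2/2}h(w+N-N\tau).
\]
For $\tau=1-it$ with $t>0$ small, the remainder is at most $e^{-\pi tN^2+Ct^2N^2+O(N)}$, which tends to $0$. So \eqref{eq:mordell} holds on a segment, and hence on $\HH^-$.

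For rational $a,b,a',b'$ put $G(\tau):=q^{-a^2/2}\nu(a\tau+b,a'\tau+b',\tau)$. Up to a constant, $G(M\tau)$ is $\hat g$ for the pair \eqref{eq:pair} in the order written. Use \eqref{eq:mordell}, the equation $\nu(w,v,\tau+1)=e(-1/8)\nu(w,v,\tau)$, and $L=TST$. For $\gamma\in\Gamma^+$ they give
\begin{equation}\label{eq:Gtrans}
G|\gamma=\chi\sqrt{c\tau+d}\,G'+\kappa,\qquad \chi\in\C^\times,\quad\kappa\in\cK,
\end{equation}
where $G'$ has the characteristics $(a,b)\gamma$ and $(a',b')\gamma$. Neither $\chi$ nor $\kappa$ depends on $(a',b')$.

If $\gamma$ lies in a sufficiently deep principal congruence subgroup, then \eqref{eq:mfe} lets us take $G'=G$. Conjugating by $\operatorname{diag}(M,1)$ gives the same statement for $G(M\tau)$. Now subtract the equations for two values of $(a',b')$ on $\HH^+$. By \eqref{eq:changez}, for a suitable second value the difference is a nonzero modular form of weight $1/2$. Hence $\chi=1$ for almost all $\gamma$.

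The pairs in the opposite order are obtained by applying $f(\tau)\mapsto\overline{f(\bar\tau)}$. This map preserves $\cK$ and commutes with $\Gamma^+$.
\end{proof}

\section{Companions of Eulerian series}\label{sec:companions}

A \emph{row of companions} is a row vector $F(\bb c,\tau)$ of one of the following two types. We write $d$ for its length and $l$ for the number of variables in $\bb c$.

\emph{Type I.} Let $A$ satisfy \eqref{eq:twosided}. Put $\Lambda:=\{\bb n\in\Z^r:A\bb n\in\Z^r\}$ and $G:=\Z^r/\Lambda$. For $s\in G$, let $F_s$ be the part of $N_A(e(c_1),\dots,e(c_r))$ in which $\bb n\in s$.

\emph{Type II.} Let $A\in\N$ with $A+p\le d$, and let $\bb c=(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_d,w)$. For $1\le j\le d$ put
\begin{multline}\label{eq:typeII}
F_j:=\frac{\vartheta(\beta_j)^{1-A}}{\vartheta(\beta_j+w)}\cdot\frac{\prod_{i\ne j}P(\beta_j-\beta_i)}{\prod_iP(\beta_j-\alpha_i)}\\
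\times\sum_{n\ge0}\frac{\prod_i(qe(\beta_j-\alpha_i))_n}{\prod_i(qe(\beta_j-\beta_i))_n}\Big((-1)^nq^{\binom{n+1}2}e(n\beta_j)\Big)^Ae(nw).
\end{multline}

On both half-planes the series converge when the $e(c_i)$, respectively $e(w)$, are small. Each row has period $1$ in every $c_i$. Fix $\bb v\in\Z^l$. For $\xi=(\xi_1,\xi_2)\in\Q^l\times\Q^l$ put
\begin{equation}\label{eq:fxi}
f_\xi(\ve,\tau):=F(\ve\bb v+\xi_1\tau+\xi_2,\tau),\qquad f_\xi^\vee(\ve,\tau):=f_\xi(\ve,-\tau).
\end{equation}
We regard these as Laurent series in $\ve$.

\begin{lemma}\label{lem:expand}
Each row $F$ extends meromorphically to $\C^l\times(\C\setminus\R)$. If $\bb v$ avoids a certain finite set of hyperplanes through $0$, then \eqref{eq:fxi} is defined for every $\xi$. On $\HH^+$, each Laurent coefficient of $f_\xi$ and $f_\xi^\vee$ is then a polynomial over $\cR$ in Eulerian series. These series may be taken to be power series in some $q^{1/N}$ which are $O(e^{C/y})$ as $y=\Im\tau\to0$.
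\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
We have $(a;q^{-1})_n=(a^{-1};q)_n(-a)^nq^{-\binom n2}$. So $q\to q^{-1}$ takes our series to series of the same form, with $A$ replaced by $I-A$ or $d-p-A$. It therefore suffices to consider $(x)_\infty^{\pm1}$, $H$, and $N_A$ for $|q|<1$.

We claim that each of these is a combination of $1$ and of values of the same function in which all arguments are multiplied by arbitrarily high powers of $q$. The coefficients are rational in the arguments and $q^{1/N}$. For the products this is clear. For $H$, split off the first terms and use
\begin{equation}\label{eq:rec}
\Big(\prod_j(1-q^{-1}b_jX)-xX^A\prod_i(1-a_iX)\Big)H=\prod_j(1-q^{-1}b_j),
\end{equation}
where $X$ is the shift $x\mapsto qx$.

For $N_A$, choose $N$ so that $NA/2$ is integral, and put $q_1:=q^{1/N}$. Then $(q)_n=\prod_{\zeta^N=1}(\zeta q_1;q_1)_n$. So the part of $N_A$ of degree $n$ in $\bb x$ is the sum of a proper $q_1$-hypergeometric term over its finite support. By the theorem of Wilf and Zeilberger \cite{WZ}, it satisfies a nontrivial linear recurrence in $n$ with coefficients polynomial in $q_1$, $q_1^n$, and $\bb x$. Summing against $t^n$ gives a nontrivial inhomogeneous $q_1$-difference equation in $t$ for $N_A(t\bb x)$. Replace $\bb x$ by $\bb x/t$ and give $t$ a generic value. We obtain
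\[
\sum_{i=0}^mp_i(\bb x)N_A(q_1^i\bb x)=p(\bb x),\qquad p_0\ne0,
\]
with polynomials $p_i,p$ over $\C(q_1)$. Iteration proves the claim. The $F_s$ are combinations of values of $N_A$ at arguments twisted by roots of unity.

The claim gives the meromorphic continuation. The denominators which occur are products of shifts of finitely many polynomials. None of them vanishes identically on a line in \eqref{eq:fxi}, provided that $\bb v$ separates the monomials of each of these polynomials.

Finally, suppose that all arguments have modulus at most $|q|$. Then our functions are bounded by a fixed power of $(-|q|;|q|)_\infty/(|q|;|q|)_\infty$, which is $O(e^{C/y})$. After a large shift, this applies on the disc $|\ve|\le y$. Cauchy's inequalities complete the proof.
\end{proof}

We call such a $\bb v$ \emph{admissible} if, in type II, the forms $\beta_j$, $\beta_j+w$, $\beta_j-\alpha_i$, and $\beta_j-\beta_i$ $(i\ne j)$ also do not vanish at $\bb v$. From now on $\bb v$ is admissible, and this is the meaning of Theorem \ref{thm:main}(c).

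\begin{proposition}\label{prop:generate}
The ring $\cE$ is generated by $\cR$, the modular forms, and the Laurent coefficients on $\HH^+$ of all the rows $f_\xi$. It also contains the Laurent coefficients of the $f_\xi^\vee$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
Let $\cE'$ be the ring so generated. By Lemma \ref{lem:expand} we need only prove that $\cE\subset\cE'$. Call a function \emph{good} at a torsion point if its Laurent coefficients lie in $\cE'$ along every integral direction outside finitely many hyperplanes. These directions are Zariski dense. So a function holomorphic at the point is good if and only if all its partial derivatives there lie in $\cE'$.

The function $N_A=\sum_sF_s$ is good. By Euler's identities, which are the cases $r=1$ and $A=0,1$, so are the products $(x)_\infty^{\pm1}$. Theta series of positive definite rational forms are then good, by diagonalization and the triple product identity.

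In \eqref{eq:E3}, expand the products and put $\bb\ell:=\sum_im_i\bb\ell_i$. Completing the square gives
\[
\Theta_B=\sum_{\bb m\ge0}\frac{q^{\sum_i\binom{m_i}2-\frac12\bb\ell B^{-1}\bb\ell}(-\bb x)^{\bb m}\bb y^{-B^{-1}\bb\ell}}{\prod_i(q)_{m_i}}
\sum_{\bb n\in\Z^r+B^{-1}\bb\ell}q^{\frac12\bb nB\bb n}\bb y^{\bb n}.
\]
The inner sum is periodic in $\bb m$. The quadratic form in the outer sum is
\[
\bb m\cdot\bb m-\bb\ell B^{-1}\bb\ell=\min_{\bb n\in\R^r}\big(\bb m\cdot\bb m+2\bb\ell\cdot\bb n+\bb nB\bb n\big).
\]
It satisfies \eqref{eq:twosided}, because $m^2+2mt\ge-\min(t,0)^2$ for $m\ge0$. Hence $\Theta_B$ is good.

In \eqref{eq:E1}, insert the factor $(a_0)_n/(q)_n$ with $a_0$ near $q$. We may thus assume that $b_1=q$. If $A+p\le d$, then $H$ is a companion of type II divided by products, so it is good. If $A+p>d$, then
\[
H\cdot\prod_j(b_j)_\infty\prod_i(q/a_i)_\infty=\sum_{n\in\Z}q^{(A+p)\binom n2}\Big(x\prod_i(-a_i)\Big)^n\prod_j(b_jq^n)_\infty\prod_i(q^{1-n}/a_i)_\infty .
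\]
The right-hand side has the form \eqref{eq:E3}. With the products multiplied out and absolute values taken, its terms are $O(|q|^{A\binom n2}|x|^n)$ as $n\to\infty$ and have Gaussian decay as $n\to-\infty$. So $H$ is good in this case too.
\end{proof}

\begin{remark}
The last step can be carried out in several summation variables at once. It shows that $\cE$ contains the sums over $\N^r$ of positive definite theta series, that is, the partial theta functions of every rank.
\end{remark}

\begin{proposition}\label{prop:rows}
For each row $F$ there are $\bb c_0\in\Q^l$ and invertible constant symmetric matrices $\sS,\sT$ with the following properties.
\begin{itemize}
\item[(i)] $F(\bb c,\tau+1)=F(\bb c+\bb c_0,\tau)\sT$.
\item[(ii)] $F(\bb c,\tau)\,\sS\,F(\bb c/\tau,1/\tau)^t$ continues across $(0,\infty)$.
\item[(iii)] For each $\xi$ and on each half-plane, the rows $f_{\xi+(\bb m,0)}$, $\bb m\in\Z^l$, have rank $d$.
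\item[(iv)] $\sT$ has finite order, $\bar\sS$ is a multiple of $\sS^{-1}$, and $\sS,\sT$ generate a finite subgroup of $\mathrm{PGL}_d(\C)$.
\end{itemize}
The same holds for $F^\vee(\bb c,\tau):=F(\bb c,-\tau)$, with $-\bb c_0$, $\bar\sS$, and $\sT^{-1}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:rows}]
Let $\varrho(\tau)\neq0$ be the residue of $\Phi$ at $0$.

We begin with type I. On $\Lambda$ the function $e(\frac12\bb nA\bb n)$ is a character of finite order, say $e(\bb c_0\cdot\bb n)$. Then $e(\frac12\bb nA\bb n-\bb c_0\cdot\bb n)$ is a function on $G$. Taking its values as the diagonal entries of $\sT$ gives (i).

Let $\sS:=(e(sAs'))_{s,s'\in G}$, the matrix of a perfect pairing. In Lemma \ref{lem:integral} take $\varphi_i=\Phi$ and $\bb w=\bb c$. By \eqref{eq:shift}, the residue at $\bb u=\bb n\tau+\bb m$ is
\[
\varrho^r\,e(\bb nA\bb m)\cdot\frac{q^{\frac12\bb nA\bb n}e(\bb c\cdot\bb n)}{\prod_i(q;q)_{n_i}}\cdot
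\frac{\hat q^{\frac12\bb mA\bb m}e(\bb c\cdot\bb m/\tau)}{\prod_i(\hat q;\hat q)_{m_i}},\qquad \hat q=e(1/\tau).
\]
Summing gives (ii). For (iii), note that a convergent power series which vanishes at $(q^{m_1}x_1,\dots,q^{m_r}x_r)$ whenever these coordinates are small is zero. The $F_s$ have disjoint supports, so there is no relation among the columns.

The translations and the characters of $G$ act irreducibly on $\C^G$, and they generate a finite subgroup of $\mathrm{PGL}_d(\C)$. Both $\sS$ and $\sT$ normalize this subgroup. By Schur's lemma, an element of its centralizer is determined by a character of the subgroup. So the normalizer is finite, and (iv) follows.

For type II take $\bb c_0=0$ and $\sS=\sT=I$. Then (i) and (iv) are clear. Put $E(u):=\vartheta(u,\tau)\vartheta(u/\tau,1/\tau)$ and consider
\[
\frac{E(u)^{1-A}}{E(u+w)}\cdot\frac{\prod_j\Phi(u-\beta_j)}{\prod_i\Phi(u-\alpha_i)}.
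\]
By \eqref{eq:reflect}, this is \eqref{eq:integrand} with $r=1$, $\Delta=d-p$, and $w+A(1+\tau)/2$ in place of $w$, up to a holomorphic nonzero factor independent of $u$. By \eqref{eq:shift}, its residue at $\beta_j+n\tau+m$ is $\varrho$ times the $n$th term of $F_j(\bb c,\tau)$ times the $m$th term of $F_j(\bb c/\tau,1/\tau)$. This gives (ii).

For (iii), replace $w$ by $w+m\tau$ and let $|q^m|\to0$. Up to a factor independent of $j$, the entry $F_j$ is asymptotic to a nonzero constant times $e(\beta_j)^m$. The $e(\beta_j)$ are distinct for generic $\ve$, so $d$ consecutive values of $m$ give a nonzero determinant.

For $F^\vee$ only (ii) needs comment. It follows by complex conjugation, since $\overline{F(\bb c,\tau)}=F^\vee(-\bar{\bb c},\bar\tau)$.
\end{proof}

\section{Transformation laws on both half-planes}\label{sec:modular}

All equations in this section hold on $\HH^+$ and $\HH^-$ simultaneously. We write $Z^{-t}$ for the inverse transpose of $Z$.

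\begin{proposition}\label{prop:cocycle}
Fix $F$ and $\bb v$. For each $\xi$ modulo $\Z^{2l}$, one can choose $d$ of the rows $f_{\xi+(\bb m,0)}$ to form a matrix $Y_\xi$ with the following properties.
\begin{itemize}
\item[(i)] $Y_\xi$ is invertible on both half-planes. Every $f_{\xi+(\bb m,0)}$ is a combination of its rows over $\cR((\ve))$.
\item[(ii)] $Y_\xi$ and $Y_\xi^\vee$ belong to a finite family of matrices $Z\sW$ and $Z^{-t}\sW$, where $Z$ is some $Y_{\xi'}$ or $Y_{\xi'}^\vee$ and $\sW$ is constant. The monoid $\Gamma^+$ acts on this family by permutations $Y\mapsto Y^\gamma$, and
\[
Y|\gamma=\Omega_{Y,\gamma}\,Y^\gamma,\qquad \Omega_{Y,\gamma}\in\mathrm{GL}_d\big(\cK((\ve))\big).
\]
\end{itemize}
In particular, $Y|\gamma=\Omega_{Y,\gamma}Y$ for almost all $\gamma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cocycle}]
We prove (i). Let $\xi^*:=(\xi_2,\xi_1)$. In Proposition \ref{prop:rows}(ii), put $\bb c=\ve\bb v+(\xi_1+\bb m)\tau+\xi_2+\bb m'$. We find that
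\begin{equation}\label{eq:pairing}
f_{\xi+(\bb m,0)}\,\sS\,\big(f_{\xi^*+(\bb m',0)}|\sigma\big)^t\quad\text{continues across }(0,\infty).
\end{equation}
By Proposition \ref{prop:rows}(iii), we can choose $Y_\xi$ invertible on $\HH^+$, and a matrix $Y'$ of rows for $\xi^*$ invertible on $\HH^-$. Then $Y_\xi\sS(Y'|\sigma)^t$ is invertible on $\HH^+$. By \eqref{eq:pairing} it is invertible on $\HH^-$ as well, and hence so is $Y_\xi$.

By \eqref{eq:pairing} again, $f_{\xi+(\bb m,0)}Y_\xi^{-1}$ continues across $(0,\infty)$. Its coefficients are periodic, so they continue across $\R$. By Lemma \ref{lem:expand} they are meromorphic at $q^{1/N}=0$ and $q^{1/N}=\infty$. So they lie in $\cR$.

We next construct the permutations in (ii). Let $N$ be a common denominator of $\xi$ and $\bb c_0$. Index the family by the following data: a class $\xi'\in(N^{-1}\Z/\Z)^{2l}$; the choice of $Z=Y_{\xi'}$ or $Z=Y_{\xi'}^\vee$; the choice of $Z$ or $Z^{-t}$; and a representative $\sW$ of an element of the finite group in Proposition \ref{prop:rows}(iv). By (i), Proposition \ref{prop:rows}(i), and \eqref{eq:pairing},
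\begin{gather}
Y_\xi|T\in\mathrm{GL}_d\big(\cR((\ve))\big)\,Y_{(\xi_1,\xi_1+\xi_2+\bb c_0)}\sT,\notag\\
Y_{\xi^*}|\sigma=\cI\,Y_\xi^{-t}\sS^{-1},\qquad\text{where }\ \cI:=(Y_{\xi^*}|\sigma)\,\sS\,Y_\xi^t,\label{eq:I}
\end{gather}
and $\cI$ continues across $(0,\infty)$. There are similar equations for the row $F^\vee$, whose matrices are the $Y_\xi^\vee$. Moreover $Z|S=Z^\vee|\sigma$.

It follows that $T$ and $S$ each permute the indices. For $T$ the left factor lies in $\mathrm{GL}_d(\cR((\ve)))$. For $S$ it is a constant multiple of some $\cI$ or $\cI^{-t}$. Hence $L=TST$ permutes the indices, with a left factor of the form
\begin{equation}\label{eq:OmegaL}
(\Omega_1|ST)\,(\cI'|T)\,\Omega_2,\qquad \Omega_1,\Omega_2\in\mathrm{GL}_d\big(\cR((\ve))\big),\quad \cI'\in\{\cI,\cI^{-t}\}.
\end{equation}
This factor continues across $(-1,\infty)$. Since $\Gamma^+$ is free and preserves $[0,\infty)$, we obtain the action in (ii), and every $\Omega_{Y,\gamma}$ continues across some $(-\delta,\infty)$.

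It remains to check the growth condition in the definition of $\cK$. The first factor in \eqref{eq:OmegaL} has coefficients meromorphic at $\infty$. So it suffices to show that each Laurent coefficient $g$ of an entry of $\cI$ is a quotient of elements of $\cB$.

Enlarge $N$ so that $Y_\xi|T^N=Y_\xi$ and $L^N$ fixes every index. Since $\sigma T=L\sigma$, for $n\ge0$ we have
\[
\cI|T^{Nn}=\big(\Omega_{Y_{\xi^*},L^{Nn}}|\sigma\big)\,\cI .
\]
The first factor on the right has coefficients meromorphic at $\infty$, because $\Omega_{Y_{\xi^*},L^{Nn}}$ continues across $0$. Its order in $\ve$ is bounded below independently of $n$, because $\Omega_{Y,L^{Nn}}=(Y|L^{Nn})Y^{-1}$. So all the translates $g(\tau+Nn)$ lie in the span of finitely many coefficients of $\cI$, over the field of germs meromorphic at $\infty$. We obtain a recurrence
\begin{equation}\label{eq:grec}
g(\tau+Nn)=\sum_{i=0}^{n-1}a_i(\tau)g(\tau+Ni),
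\end{equation}
in which the $a_i$ are holomorphic and of polynomial growth for $\Re\tau\ge x_0$.

Consider the strip $x_0\le\Re\tau\le x_0+Nn$, and let $y:=\Im\tau\to\pm\infty$. Then $|\Im(1/\tau)|\sim1/|y|$. By \eqref{eq:I} and Lemma \ref{lem:expand}, $g$ is holomorphic and $O(e^{C|y|})$ in the strip for large $|y|$. So $g$ has finitely many poles in the strip. We remove them by multiplying by a polynomial in $q^{1/N}$, which does not affect \eqref{eq:grec}.

Any $\tau$ to the right of the strip is reached in at most $\Re\tau$ steps of \eqref{eq:grec}, and each step costs a factor $|\tau|^{O(1)}$. Hence the product of $g$ and the polynomial lies in $\cB$.
\end{proof}

\section{The duality}\label{sec:duality}

By a theorem of Mahler \cite{Ma}, the functions $q,\mathfrak j,\mathfrak j'$ are algebraically independent over $\C$. Hence so are $q,\mathfrak j,\eta$, and $\cR$ is linearly disjoint from $k(\eta)$ over $\C$. By Lemma \ref{lem:disjoint}, the field
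\[
K:=\Frac\big(\cK\otimes_\C k(\eta)\big)
\]
therefore embeds in the meromorphic functions on each half-plane. On $\HH^\pm$ we restrict the elements of $\cK$ and send $\phi\in k(\eta)$ to $\phi(\pm\tau)$.

Let $Y$ run over the matrices $Y_\xi$ and $Y_\xi^\vee$, for all $F$, $\bb v$, and $\xi$. There are countably many. Let $Y^\pm$ be the restriction of $Y$ to $\HH^\pm$. Let $R^\pm$ be the $K$-algebra generated by the Laurent coefficients of all $Y^\pm$ and $(Y^\pm)^{-1}$. By Proposition \ref{prop:cocycle}, each $R^\pm$ is stable under $\Gamma^+$.

\begin{lemma}\label{lem:constants}
An element of $\Frac R^\pm$ which is fixed by almost all $\gamma$ lies in $k$.
\end{lemma}

\begin{proof}
We treat $R^+$; the other case is the same. By Lemma \ref{lem:index}, such an element $u$ has a finite orbit under $\mathrm{SL}_2(\Z)$, and the orbit consists of the functions $u|\gamma$ with $\gamma\in\Gamma^+$. These functions are periodic and lie in $\Frac R^+$.

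Let $E$ be the field of periodic functions which are meromorphic at $i\infty$. By Lemma \ref{lem:expand} we have $\Frac R^+\subset\cK E$. By Lemma \ref{lem:disjoint} the orbit lies in $E$. So its symmetric functions lie in $\C(\mathfrak j)$, and $u\in k$.
\end{proof}

Put $\cT:=R^+\otimes_KR^-$. On a given element of $K$, the actions of $\gamma$ coming from the two half-planes agree for almost all $\gamma$. So for $t=\sum r_i\otimes s_i$ we may put
\[
t|\gamma:=\sum(r_i|\gamma)\otimes(s_i|\gamma).
\]
Two representations of $t$ give the same result for almost all $\gamma$, because the passage from one to the other involves finitely many elements of $K$. Call $t$ \emph{constant} if $t|\gamma=t$ for almost all $\gamma$. The same definitions apply when either factor is replaced by its field of fractions.

For each $Y$, form the matrix
\[
C_Y:=(Y^-)^{-1}Y^+\in\mathrm{GL}_d\big(\cT((\ve))\big).
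\]
For almost all $\gamma$, the same factor $\Omega_{Y,\gamma}$ occurs for $Y^+$ and for $Y^-$, and it cancels. So the coefficient of $\ve^i$ in an entry of $C_Y^{\pm1}$ is $\eta^{2i}$ times a constant. Let $\cC$ be the $k$-algebra generated by all these constants.

\begin{proposition}\label{prop:torsor}
Multiplication gives isomorphisms
\[
R^+\otimes_k\cC\cong\cT\cong R^-\otimes_k\cC .
\]
Every constant of $\cT$ lies in $\cC$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:torsor}]
Both maps are onto, since $Y^+=Y^-C_Y$. Suppose that some constants $c_i$ are linearly independent over $k$ but not over $\Frac R^-$. Take a shortest relation $\sum\lambda_ic_i=0$ with $\lambda_1=1$. Apply $\gamma$ and subtract. By minimality, each $\lambda_i$ is fixed by almost all $\gamma$. So $\lambda_i\in k$ by Lemma \ref{lem:constants}, which is a contradiction. The argument for $R^+$ is the same.

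For the last assertion, expand a constant over $R^-$ in a $k$-basis of $\cC$. Its coefficients are fixed by almost all $\gamma$, so they lie in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algebra $\cC$ is nonzero and countably generated over the uncountable field $k$. Its residue field at a maximal ideal has countable dimension over $k$, and so is algebraic. Hence there is a $k$-algebra homomorphism $\pi:\cC\to\bar k$. Tensoring the isomorphisms of Proposition \ref{prop:torsor} along $\pi$, we obtain a ring isomorphism
\[
\Pi:R^+\otimes_k\bar k\longrightarrow R^-\otimes_k\bar k,\qquad \Pi(Y^+)=Y^-\pi(C_Y).
\]
It is linear over $K$ and $\bar k$. The coefficient of $\ve^i$ in $\pi(C_Y)^{\pm1}$ has entries in $\bar k\eta^{2i}$.

By Propositions \ref{prop:generate} and \ref{prop:cocycle}(i), the ring $\cE$ is generated by $\cR$, $k[\eta^{\pm1}]$, and the coefficients of the $Y^+$. The set of matrices $Y$ is stable under $^\vee$. So the ring $\cE^-:=\{u(-\tau):u\in\cE\}$ is generated in the same way by the coefficients of the $Y^-$. Hence $\Pi$ maps $\cE\otimes_k\bar k$ onto $\cE^-\otimes_k\bar k$.

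Since $k$ is algebraically closed in $\Frac\cE$, we have $\cE\otimes_k\bar k=\bar\cE$. Define $D$ to be $\Pi$ followed by the identification $\tau\mapsto-\tau$ of $\cE^-$ with $\cE$. This is an automorphism of $\bar\cE$ which satisfies (a). Property (c) holds with $C=\pi(C_{Y_\xi})$, by Proposition \ref{prop:cocycle}(i).

For (b), let $u^\pm\in R^\pm$ be the restrictions of $\hat g$, divided by $\eta\in K$. By Lemma \ref{lem:mordell}, for almost all $\gamma$ the differences $u^+|\gamma-u^+$ and $u^-|\gamma-u^-$ are the same element of $K$. So $u^+\otimes1-1\otimes u^-$ is constant, and hence lies in $\cC$. Therefore $\Pi(u^+)-u^-\in\bar k$. This says that $Dg-g^*\in\bar k\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nahm}]
The series are entire in $\bb x$ on both half-planes. The proof of Proposition \ref{prop:rows}(iii) shows that the rows have rank $d$ already at $\ve=0$. So neither $C(\ve)$ nor its inverse has a pole. Setting $\ve=0$ in (c), we see that $D$ maps the $\bar k$-span of $\mathcal F$ onto the $\bar k$-span of $\mathcal F^\vee$.

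By (a) and (b), $D$ maps the polynomials of degree at most $n$ in Appell--Lerch sums onto those in partial theta functions, if branched coefficients are allowed. To remove the branching, apply a $k$-linear projection $\bar k\to k$ to the second factor of $\cE\otimes_k\bar k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
On the field generated by $\cR$ and the modular forms, the image is determined by (a).

Conversely, let $u\in\cE$, and suppose that $\Pi(u)$ does not depend on $\pi$. Write $u\otimes1=\sum s_ic_i$ in $\cT$, with $c_i\in\cC$ and with $s_i\in R^-$ linearly independent over $k$. Then $\pi(c_i)$ does not depend on $\pi$. It is therefore fixed by $\mathrm{Gal}(\bar k/k)$, and equals some $\lambda_i\in k$.

The ring $\cT$ is reduced, being contained in a tensor product of fields of characteristic zero. If $c_i\ne\lambda_i$, then $\cC[(c_i-\lambda_i)^{-1}]$ is nonzero. It then has a homomorphism to $\bar k$, which is a contradiction. So $u\otimes1\in1\otimes R^-$, which forces $u\in K$. As $u$ is periodic, Lemma \ref{lem:disjoint} places it in the field generated by $\cR$ and $k(\eta)$.
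\end{proof}

\section{Duals without mixed terms}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $\hat H_i$ be $H_i(\tau)$ on $\HH^+$ and $H_i^\vee(-\tau)$ on $\HH^-$. It is given by the same series on both half-planes. Put $V:=\sum_{i=0}^d\cK\hat H_i$. By Lemma \ref{lem:disjoint} the $H_i$ are linearly independent over $\cK$. So an element of $V$ which vanishes on $\HH^+$ also vanishes on $\HH^-$.

Equation \eqref{eq:rec} holds on both half-planes. Its left-hand side is a nontrivial combination of $\hat H_0,\dots,\hat H_d$, so its right-hand side is nonzero. Hence $\cK\subset V$.

We claim that $V$ is stable under almost all $\gamma$. Insert $(a_0)_n/(q)_n$ in $H$, with $a_0$ near $q$. This realizes $H$ as the series in the first entry of a row of type II and length $d+1$. Let $f_0,\dots,f_d$ be the expansions \eqref{eq:fxi} obtained by replacing $w$ with $w,w+\tau,\dots,w+d\tau$. The first entry of $f_i$ is $Q_ih_i$. Here $Q_i$ is the product in front of the sum in \eqref{eq:typeII}, and $h_i$ is a power series in $\ve$ with constant term $\hat H_i$.

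By \eqref{eq:shift}, $Q_i/Q_0\in\cR((\ve))$. The function $P(w)=N_1(-q^{1/2}e(w))$ is a translate of a row of type I and length one. So Proposition \ref{prop:cocycle} gives $(Q_0|\gamma)/Q_0\in\cK((\ve))$ for almost all $\gamma$.

The rows $f_i$ are linearly independent over $\cR((\ve))$, since the leading term of a relation among the $h_i$ would be a relation among the $H_i$. By Proposition \ref{prop:cocycle}(i) they have the same span as the rows of $Y_\xi$. Hence, for almost all $\gamma$,
\[
h_i|\gamma=\sum_j\omega_{ij}h_j,\qquad \omega_{ij}\in\cK((\ve)).
\]
A pole of some $\omega_{ij}$ at $\ve=0$ would give a relation among the $H_j$ over $\cK$. So we may set $\ve=0$, and the claim follows.

Now put $u:=\sum\rho_i\hat H_i-\rho\in V$ and $G:=\sum\lambda_j\hat g_j$. By Lemma \ref{lem:mordell}, for almost all $\gamma$ the function
\[
(u-G)|\gamma-\sqrt{c\tau+d}\,(u-G)
\]
lies in $V$, where $(c,d)$ is now the lower row of $\gamma$. On $\HH^+$ we have $u-G=\phi$, so for almost all $\gamma$ this function vanishes there. It therefore vanishes on $\HH^-$. By Lemma \ref{lem:constants}, the restriction of $(u-G)/\eta$ to $\HH^-$ lies in $k$. Replacing $\tau$ by $-\tau$ gives the theorem.
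\end{proof}

\begin{example}
Mortenson \cite{M} notes that the fifth order function $\chi_0(q)$ has three Appell--Lerch sums where its dual has two partial theta functions. The hypothesis of Theorem \ref{thm:single} does fail in this case. Put $t_n:=1/(q^{n+1})_n$ and $H_i:=\sum_{n\ge0}q^{(i+1)n}t_n$, so that $H_0=\chi_0(q)$ and $d=3$. For $|q|<1$ we have $t_n\to1=t_0$. Summing
\[
t_n-t_{n-1}=(q^{2n-1}+q^{3n-1}-q^n)\,t_n
\]
over $n\ge1$ gives $H_1+H_2-qH_0=2-q$. Together with \eqref{eq:rec}, this makes $H_0,\dots,H_3$ linearly dependent.
\end{example}

\section{Concluding remarks}

The construction of $D$ involves the choice of $\pi$, and Theorem \ref{thm:unique} shows that this choice matters for every series outside the field generated by $\cR$ and the modular forms. We have not made the matrices $C$ explicit. We do not know whether $D$ can be chosen to be an involution, or to preserve $\cE$ itself, so that no branching occurs.

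Among multiple series we have treated only the ring generated by \eqref{eq:E1}--\eqref{eq:E3}. Section \ref{sec:duality} uses nothing about the companions beyond Lemma \ref{lem:expand} and Propositions \ref{prop:generate} and \ref{prop:cocycle}. The duality will therefore extend to any larger class for which these three statements hold. In view of the expectation in \cite{GW} that all proper $q$-hypergeometric modules are modular, the natural candidate is the ring of all convergent $q$-hypergeometric multiple series.

\end{document}
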